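\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{COR}{Main Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Baire}{{}^{\omega}\omega}
\newcommand{\limn}[1]{\mathrm{lim}^{#1}}

\title{Simultaneously vanishing higher derived limits without $\Delta$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E75, 18G10, 55N07}
\keywords{Cohen forcing, derived limit, coherent family, strong homology}

\begin{document}

\begin{abstract}
Bergfalk, Hru\v{s}\'{a}k, and Lambie-Hanson proved that after $\beth_\omega$ Cohen reals are added, the derived limits $\limn{n}\bA$ of the Marde\v{s}i\'{c}--Prasolov system vanish for all $n>0$. We give a short proof of this theorem. In place of higher-dimensional $\Delta$-systems and partition relations, it evaluates a single name at the one-point modifications of a single Cohen real. The proof also gives a better bound: $\aleph_{n+1}$ Cohen reals suffice for $\limn{n}\bA=0$, so $\aleph_\omega$ suffice for all $n>0$ at once.
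\end{abstract}

\maketitle

\section{Introduction}

In their study of the additivity of strong homology, Marde\v{s}i\'{c} and Prasolov \cite{mp} introduced an inverse system $\bA$ of abelian groups indexed by $\Baire$. They showed that additivity requires $\limn{n}\bA=0$ for all $n>0$, and that the continuum hypothesis implies $\limn{1}\bA\neq0$. In the other direction, $\limn{1}\bA$ vanishes under the Proper Forcing Axiom \cite{dsv} and, by a theorem of Kamo \cite{kamo}, after $\aleph_2$ Cohen reals are added. The first model in which all the higher limits vanish was obtained by Bergfalk and Lambie-Hanson \cite{SVHDL} from a weakly compact cardinal. Bergfalk, Hru\v{s}\'{a}k, and Lambie-Hanson \cite{BHL} then showed that it is enough to add $\beth_\omega$ Cohen reals, and Bannister \cite{BanCohen} reorganized their argument and extended it to a large class of systems. We give an elementary proof of the theorem of \cite{BHL}, in the following stronger form.

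\begin{THM}
If $n>0$ and $\chi\geq\aleph_{n+1}$, then $\Add(\omega,\chi)$ forces $\limn{n}\bA=0$. Hence for every $\chi\geq\aleph_\omega$, and in particular for $\chi=\beth_\omega$, it forces that $\limn{n}\bA=0$ for all $n>0$.
\end{THM}

The case $n=1$ is Kamo's theorem. Forcing over a model of \textsf{GCH} gives the following, whose first clause is the main corollary of \cite{BHL}.

\begin{COR}
Each of the following is consistent relative to \textsf{ZFC}.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_{\omega+1}$ and $\limn{k}\bA=0$ for all $k>0$.
\item For any given $n>0$: $2^{\aleph_0}=\aleph_{n+1}$ and $\limn{k}\bA=0$ for $1\leq k\leq n$.
\end{enumerate}
\end{COR}

We keep the plan of \cite{BHL}, which is an induction on $n$ with two steps. Given an $n$-cocycle $c$, one must
\begin{itemize}
\item trivialize $c$ on a suitable set $A$ of Cohen reals, and then
\item use the inductive hypothesis to propagate the trivialization from $A$ to the whole index set.
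\end{itemize}

Most of the work in \cite{BHL} and \cite{BanCohen} goes into the first step. Both papers find $A$ by a higher-dimensional $\Delta$-system lemma, which is the source of the cardinal $\beth_\omega$. In \cite{BHL} one then chooses, for each point $x\in\omega^2$, a system of auxiliary Cohen reals lying above $x$, and obtains the trivialization from cancellations over a barycentric subdivision. In \cite{BanCohen} the corresponding combinatorics is isolated as a partition principle.

Here no homogeneous set is needed: \emph{any} small set $A$ will do. Take one more Cohen real $g$, generic over a model containing $c\restriction A$. Coning off at $g$ trivializes $c\restriction A$ at the points below the graph of $g$. To reach any other point $(j,k)$, change the value $g(j)$ to $k$ and evaluate the name for that trivialization again. Each entry of the trivialization is a finite object, so it is decided by an initial segment of $g$ and is unaffected by these changes once $j$ is large. The resulting pointwise trivializations therefore fit together with finite supports. This is Lemma \ref{cohenlemma}. Its closest antecedent is Bannister's result \cite[Section 6]{BanMitchell} that a nontrivial $1$-coherent family does not extend to a Cohen real, which gives the case $n=1$. For $n>1$ the lemma is, as far as we know, new.

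The second step is Lemma \ref{propagation}, a version of the propagation results of \cite[Section 4]{BHL} and \cite[Section 4]{BanCohen}. Adding one index at a time reduces it to a single use of the inductive hypothesis. That device is not ours: it is the usual successor step in vanishing theorems of Goblot's type \cite{goblot}, and appears recently in \cite{BCLMVV}, for example.

Section \ref{prelim} fixes notation and recalls the cochain complex that computes $\limn{n}\bA$. Section \ref{base} treats the base case, which for us is $n=0$. Sections \ref{propsection} and \ref{defsection} prove the two lemmas, and Section \ref{mainsection} combines them. Section \ref{conclusion} discusses the sharpness of the bound. The proofs use only the definition of the complex and textbook facts about Cohen forcing.

\section{Preliminaries}\label{prelim}

\subsection{Notational conventions}
For $f\in\Baire$ let $I(f)=\{(j,k)\in\omega^2\mid k\leq f(j)\}$. For a finite sequence $\vec f$ of elements of $\Baire$, let $I(\vec f)$ be the intersection of the sets $I(f_i)$; for the empty sequence this is $\omega^2$. The sequence $\vec f^{\,i}$ is $\vec f$ with its $i^{\mathrm{th}}$ entry deleted, and $g\vec f$ is $\vec f$ with $g$ placed in front. A \emph{column} is a set $\{j\}\times\omega$. Note that $I(f)$ meets each column in a finite set.

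The system $\bA$ consists of the groups $A_f=\bigoplus_{I(f)}\Z$ for $f\in\Baire$, with the projections $A_g\to A_f$ for $f\leq g$ pointwise.

\subsection{Cohen forcing}
The poset $\Add(\omega,\chi)$ consists of the finite partial functions from $\chi\times\omega$ to $\omega$. It is c.c.c., so it preserves cardinals. If $G$ is generic for it over $V$, we write $g_\alpha\in\Baire$ $(\alpha<\chi)$ for the Cohen reals it adds, and $M_\alpha$ for the extension of $V$ by the restriction of $G$ to the coordinates other than $\alpha$. The following facts are standard; see \cite[Chapters VII and VIII]{kunen}.

\begin{fact}\label{forcingfact}
\leavevmode
\begin{enumerate}
\item Each $g_\alpha$ is Cohen over $M_\alpha$, and $V[G]=M_\alpha[g_\alpha]$.
\item If $\kappa$ is an infinite cardinal and $s\in V[G]$ is a function from $\kappa$ into a set in $V$, then $s\in M_\alpha$ for all but at most $\kappa$ many $\alpha<\chi$.
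\item If $g\in\Baire$ is Cohen over a model $M$ and $g'$ differs from $g$ in finitely many places, then $g'$ is Cohen over $M$ and $M[g']=M[g]$.
\end{enumerate}
\end{fact}

Item (1) is the product lemma. For (2), choose a countable maximal antichain deciding each value of $s$; together these antichains mention at most $\kappa$ coordinates. For (3), $g'$ is the image of $g$ under an automorphism of Cohen forcing that lies in $M$.

\subsection{Cocycles and triviality}

\begin{definition}\label{cochains}
Let $X\subseteq\Baire$ and $n\geq-1$. A \emph{family of degree $n$} on $X$ is an indexed collection
\[
u=\langle u_{\vec f}:I(\vec f)\to\Z\mid \vec f\in X^{n+1}\rangle
\]
which is alternating: $u_{\vec f}$ changes sign when two entries of $\vec f$ are exchanged, and is zero when two entries are equal. The family $du$, of degree $n+1$, is given by
\[
(du)_{\vec f}(x)=\sum_{i=0}^{n+1}(-1)^iu_{\vec f^{\,i}}(x)\qquad(\vec f\in X^{n+2},\ x\in I(\vec f)).
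\]
As usual, $ddu=0$. We call $u$ an \emph{$n$-cochain} if each $u_{\vec f}$ is zero on all but finitely many columns. An $n$-cochain $c$ is a \emph{cocycle} if $dc=0$, and a \emph{coboundary} if $c=db$ for some $(n-1)$-cochain $b$. For $n\geq0$, let $H^n(X)$ be the group of $n$-cocycles on $X$ modulo coboundaries. For $Y\subseteq X$, the restriction of $u$ to $Y^{n+1}$ is written $u\restriction Y$.
\end{definition}

For $n\geq0$ the condition on columns says just that each $u_{\vec f}$ is finitely supported. So in these degrees we have the usual alternating complex of $\bA$ (see \cite[Section 2.2]{SVHDL}), which \cite[Section 2.3]{BHL} uses to define the derived limits:
\begin{equation}\label{limH}
\limn{n}\bA=H^n(\Baire)\qquad\text{for all }n>0.
\end{equation}
A $(-1)$-cochain is a single function on $\omega^2$ supported on finitely many columns. Including this degree affects only $H^0$, and lets the induction begin at $n=0$.

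The operator $d$ acts on each point of $\omega^2$ separately. Say that a family $b$ \emph{trivializes $u$ at $x$} if $(db)_{\vec f}(x)=u_{\vec f}(x)$ for every $\vec f$ with $x\in I(\vec f)$. This depends only on the values of $b$ at $x$.

If $u$ has degree $n\geq0$ on $X$ and $g\in X$, the \emph{cone} $\iota_gu$ is the family of degree $n-1$ with $(\iota_gu)_{\vec h}(x)=u_{g\vec h}(x)$ for $x\in I(g)$, and with value $0$ for $x\notin I(g)$. It is a cochain if $u$ is. Separating the first term in the definition of $d$ gives
\begin{equation}\label{cone}
(du)_{g\vec f}(x)=u_{\vec f}(x)-(d\iota_gu)_{\vec f}(x)\qquad(\vec f\in X^{n+1},\ x\in I(g\vec f)).
\end{equation}

\begin{lemma}\label{pointwise}
Let $u$ be a family of degree $n\geq0$ on $X$ with $du=0$.
\begin{enumerate}
\item For $g\in X$, the cone $\iota_gu$ trivializes $u$ at every point of $I(g)$.
\item For every $x\in\omega^2$, some family trivializes $u$ at $x$.
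\item If $b^x$ trivializes $u$ at $x$ for each $x\in\omega^2$, then the \emph{diagonal} family $b^*$, defined by $b^*_{\vec h}(x)=b^x_{\vec h}(x)$, satisfies $db^*=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from \eqref{cone}. Item (2) follows from (1) if $x\in I(g)$ for some $g\in X$, and is vacuous otherwise. Item (3) holds because $b^*$ and $b^x$ have the same values at $x$.
\end{proof}

Thus every cocycle is $db^*$ for some family $b^*$. The problem is to make $b^*$ a cochain.

\section{The case of $n=0$}\label{base}

The base case is the genericity argument that ends the proof of \cite[Theorem 3.1]{BHL}.

\begin{lemma}\label{baselemma}
Let $G$ be $\Add(\omega,\chi)$-generic over $V$. In $V[G]$, if $X\subseteq\Baire$ contains uncountably many of the reals $g_\alpha$, then $H^0(X)=0$.
\end{lemma}

\begin{proof}
Let $c$ be a $0$-cocycle on $X$. The functions $c_f$ agree on their common domains, so they have a common extension $e:\omega^2\to\Z$, which we take to be zero outside those domains. Then $de=c$, and it remains to see that the support $E$ of $e$ meets only finitely many columns.

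By Fact \ref{forcingfact}(2) there is an $\alpha$ with $g_\alpha\in X$ and $E\in M_\alpha$. Suppose $E$ meets infinitely many columns. Then for each $m$, every Cohen condition has an extension $p$ with $p(j)=k$ for some $(j,k)\in E$ with $j\geq m$. Since $g_\alpha$ is Cohen over $M_\alpha$, the set $E\cap I(g_\alpha)$ is infinite. But this set is the support of $c_{g_\alpha}$, which is finite.
\end{proof}

\section{Propagating trivializations}\label{propsection}

This step involves no forcing.

\begin{lemma}\label{propagation}
Let $n>0$ and $A\subseteq X\subseteq\Baire$, and suppose that $H^{n-1}(Y)=0$ whenever $A\subseteq Y\subseteq X$. If $c$ is an $n$-cocycle on $X$ and $c\restriction A$ is a coboundary, then $c$ is a coboundary.
\end{lemma}

\begin{proof}
Consider the pairs $(Y,b)$ such that $A\subseteq Y\subseteq X$ and $b$ is an $(n-1)$-cochain on $Y$ with $db=c\restriction Y$, ordered by extension. There is such a pair, and the union of a chain of such pairs is another. By Zorn's lemma there is a maximal pair $(Y,b)$. Suppose toward a contradiction that $g\in X\setminus Y$.

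Define an $(n-1)$-cochain $z$ on $Y$ by
\[
z_{\vec f}(x)=
\begin{cases}
b_{\vec f}(x)-c_{g\vec f}(x)&\text{if }x\in I(g),\\
0&\text{otherwise.}
\end{cases}
\]
At each point of $I(g)$, both $b$ and $(\iota_gc)\restriction Y$ trivialize $c\restriction Y$. Hence $dz=0$, and so $z=de$ for some $(n-2)$-cochain $e$ on $Y$.

Extend $b$ to a cochain on $Y\cup\{g\}$ by setting $b_{g\vec h}=e_{\vec h}\restriction I(g\vec h)$ for $\vec h\in Y^{n-1}$; alternation determines the other new entries. For $\vec f\in Y^n$ and $x\in I(g\vec f)$, equation \eqref{cone} gives
\[
(db)_{g\vec f}(x)=b_{\vec f}(x)-(de)_{\vec f}(x)=b_{\vec f}(x)-z_{\vec f}(x)=c_{g\vec f}(x).
\]
As $db$ and $c$ are alternating, they agree on all of $(Y\cup\{g\})^{n+1}$. This contradicts maximality.
\end{proof}

\section{Defining trivializations}\label{defsection}

The next lemma takes the place of the $\Delta$-system and subdivision arguments of \cite{BHL}.

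\begin{lemma}\label{cohenlemma}
Let $g\in\Baire$ be Cohen over a transitive model $M$ of \textsf{ZFC}. Let $n>0$, and let $c\in M$ be an $n$-cocycle on a set $A\in M$. If in $M[g]$ the cocycle $c$ extends to a cocycle on $A\cup\{g\}$, then $c$ is a coboundary in $M[g]$.
\end{lemma}

\begin{proof}
Work in $M[g]$. Let $\tilde c$ be the extension and let $b=(\iota_g\tilde c)\restriction A$. By Lemma \ref{pointwise}(1), the cochain $b$ trivializes $c$ at every point of $I(g)$. Fix a name $\dot b\in M$ for $b$ and an $\ell<\omega$ such that
\begin{equation}\label{forced}
g\restriction\ell\ \Vdash\ \text{``$\dot b$ is an $(n-1)$-cochain on $\check A$ trivializing $\check c$ at every point of $I(\dot g)$'',}
\end{equation}
where $\dot g$ is the canonical name for the Cohen real.

For each $x=(j,k)\in\omega^2$ we choose a family $b^x$ on $A$ that trivializes $c$ at $x$. If $j<\ell$, take any such family, using Lemma \ref{pointwise}(2). If $j\geq\ell$, let $g^x$ be the result of changing the value of $g$ at $j$ to $k$. By Fact \ref{forcingfact}(3), $g^x$ is Cohen over $M$. Let $b^x$ be the evaluation of $\dot b$ by $g^x$. Since $g^x$ extends $g\restriction\ell$ and $x\in I(g^x)$, statement \eqref{forced} shows that $b^x$ trivializes $c$ at $x$.

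This construction takes place in $M[g]$, so the diagonal family $b^*$ of the $b^x$ lies in $M[g]$. By Lemma \ref{pointwise}(3), $db^*=c$.

It remains to check that $b^*$ is a cochain. Fix $\vec h\in A^n$ and let $\varphi=b_{\vec h}$. This is a finitely supported function on $I(\vec h)$, so $\varphi\in M$. Hence there is an $m\geq\ell$ such that $g\restriction m$ forces the $\vec h$-entry of $\dot b$ to be $\check\varphi$. If $x=(j,k)\in I(\vec h)$ and $j\geq m$, then $g^x$ extends $g\restriction m$, and therefore
\[
b^*_{\vec h}(x)=b^x_{\vec h}(x)=\varphi(x).
\]
So $b^*_{\vec h}$ agrees with $\varphi$ outside the first $m$ columns, and is zero on all but finitely many columns.
\end{proof}

\section{The cases of $n>0$}\label{mainsection}

\begin{theorem}\label{maintheorem}
Let $G$ be $\Add(\omega,\chi)$-generic over $V$, and let $n\geq0$. In $V[G]$, if $X\subseteq\Baire$ contains at least $\aleph_{n+1}$ of the reals $g_\alpha$, then $H^n(X)=0$.
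\end{theorem}

\begin{proof}
We argue by induction on $n$, for all $X$ simultaneously. The case $n=0$ is Lemma \ref{baselemma}. Let $n>0$, let $c$ be an $n$-cocycle on $X$, and let $A\subseteq X$ consist of exactly $\aleph_n$ of the reals $g_\alpha$.

The pair $(A,c\restriction A)$ is coded by a function from $\omega_n$ to $\Z$. By Fact \ref{forcingfact}(2), it therefore lies in $M_\alpha$ for all but at most $\aleph_n$ many $\alpha$. Choose such an $\alpha$ with $g_\alpha\in X$. In $M_\alpha[g_\alpha]=V[G]$, the cocycle $c\restriction(A\cup\{g_\alpha\})$ extends $c\restriction A$, so $c\restriction A$ is a coboundary by Lemma \ref{cohenlemma}.

Every $Y$ with $A\subseteq Y\subseteq X$ contains at least $\aleph_n$ of the Cohen reals, so $H^{n-1}(Y)=0$ by the inductive hypothesis. By Lemma \ref{propagation}, $c$ is a coboundary.
\end{proof}

The Main Theorem is the case $X=\Baire$, by \eqref{limH}. For the Main Corollary, start from \textsf{GCH} and take $\chi=\aleph_\omega$ or $\chi=\aleph_{n+1}$; in the extension, $2^{\aleph_0}=(\chi^{\aleph_0})^V$.

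Theorem \ref{maintheorem} also contains the more precise result \cite[Theorem 6.1]{BHL}, which is stated for coherent families on a set $X$ containing $\lambda_n$ of the Cohen reals, where $\aleph_{n+1}\leq\lambda_n<\beth_\omega$. In our terms, a family $\Phi$ of degree $n-1\geq0$ is \emph{$n$-coherent} if $d\Phi$ is a cochain, and \emph{trivial} if $\Phi-d\Psi$ is a cochain for some family $\Psi$. Suppose that $H^n(X)=0$ and that $\Phi$ is $n$-coherent on $X$. Then $d\Phi=db$ for some cochain $b$. Lemma \ref{pointwise}, applied to $\Phi-b$, gives a family $\Psi$ with $d\Psi=\Phi-b$, so $\Phi$ is trivial.

\section{Conclusion}\label{conclusion}

The proof uses nothing about $\Z$ except that it is an abelian group in the ground model. With functions into $B$ in place of functions into $\Z$ throughout, it shows that $\aleph_{n+1}$ or more Cohen reals force $\limn{n}\bA[B]=0$ for every abelian group $B\in V$, where $\bA[B]$ is the system of groups $\bigoplus_{I(f)}B$. In this generality the bound is sharp for every $n>0$. Indeed, adding $\aleph_n$ Cohen reals to a model of \textsf{GCH} forces $\mathfrak{d}=\aleph_n$, and Casarosa and Lambie-Hanson \cite{CLH} proved that $\mathfrak{d}=\aleph_n$ implies $\limn{n}\bA[\bigoplus_{\omega_n}\Z]\neq0$.

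For $\bA$ itself, the bound is sharp when $n=1$, by \cite{mp}, and when $n=2$, since Bannister \cite{BanMitchell} showed that $\limn{2}\bA\neq0$ after $\aleph_2$ Cohen reals are added to $L$. We have not addressed the remaining cases.

\begin{question}\label{Q1}
Let $n\geq3$. Is $\limn{n}\bA\neq0$ after $\aleph_n$ Cohen reals are added to $L$?
\end{question}

In that model, $\limn{k}\bA=0$ for $0<k<n$ by the Main Theorem, and for $k>n$ by Goblot's theorem in the form of \cite[Proposition 2.7]{CLH}. A negative answer to Question \ref{Q1} would therefore settle the following question from \cite{BHL}, which our argument leaves open.

\begin{question}
Can all of the groups $\limn{n}\bA$ $(n>0)$ vanish while $2^{\aleph_0}<\aleph_\omega$?
\end{question}

\end{document}
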